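\documentclass[reprint,aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact phase boundary and pairing--blocking hierarchy of imbalanced Fermi superfluids with correlated occupations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Short-range correlations were recently introduced into the mean-field theory of imbalanced Fermi superfluids through a pairing weight (P) and a blocking weight (B). Numerical results for three momentum distributions indicated that P causes most of the reduction of the critical polarization. We solve these models for a general distribution with Fermi-surface jump $Z$. At weak coupling, P changes the exponent of the critical polarization, whereas B multiplies it by $\sqrt Z$. Both laws survive a bounded feedback of the gap on the occupation. For every monotone distribution we bound the blocking reduction by an explicit multiple of the pairing reduction. This proves that pairing dominates in two dimensions up to full polarization if $Z\ge1/3$, and in three dimensions up to ideal polarization $1/2$ if $Z\ge0.7$. For the main distribution studied previously, the three-dimensional proof extends to unitarity. The hierarchy is not universal: in three dimensions it reverses just beyond unitarity for weak correlations. The reported degeneracy of the P and P+B boundaries in three dimensions is also absent from the exact solution.
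\end{abstract}

\maketitle

\section{Introduction}

Pairing between two fermion species survives only a limited mismatch of their Fermi surfaces \cite{Clogston,Chandrasekhar}. At fixed particle numbers, the gas separates into paired and normal regions until the polarization reaches a critical value $p_c$ \cite{Bedaque}. The mean-field boundary is known in three dimensions (3D) \cite{Sheehy} and in two dimensions (2D) \cite{He,Caldas}. Monte Carlo equations of state have located it in the strongly interacting 3D gas \cite{Lobo,Pilati}.

Short-range correlations (SRC) deplete the Fermi sea and produce a $k^{-4}$ momentum tail \cite{Tan}. In balanced nuclear matter they suppress the gap, largely because the effective coupling acquires the square of the quasiparticle residue \cite{Baldo,Lombardo,Bozek,Rios}. Systematic corrections to the gap of the balanced dilute gas are also available \cite{Beane1,Beane2}. None of these calculations divides the change in $p_c$ between pairing and Pauli blocking.

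Souza \cite{Souza} proposed such a division. A prescribed occupation reweights the anomalous part of the grand potential (model P), the blocking part (model B), or both (model P+B). Write $p_0$, $p_P$, $p_B$, and $p_{P+B}$ for the ideal and modified critical polarizations. For three occupation profiles and a finite set of couplings, Ref.~\cite{Souza} found numerically that $p_B\simeq p_0$, while $p_{P+B}\simeq p_P$ lies well below. It left open whether this ordering survives when the occupation reacts to the gap.

Here we treat the same four models analytically, for a general profile. There are four results.

(i) At weak coupling, $p_P\propto p_0^{1/w}$, where $w<1$ is fixed by the occupations at the Fermi surface. Both $p_B/p_0$ and $p_{P+B}/p_P$ tend to $\sqrt Z$, where $Z$ is the jump of the occupation. These laws are stable under feedback from the gap.

(ii) At finite coupling, $p_B\ge Z^{1/2}p_0$ in 2D, which is sharp. In 3D, $p_B\ge Z^{3/4}p_0$ up to and including unitarity.

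(iii) An explicit inequality bounds $\ln(p_0/p_B)$ by a multiple of $\ln(p_0/p_P)$. It holds for all monotone profiles, for $p_0<1$ in 2D and $p_0\le1/2$ in 3D.

(iv) Some restriction on the 3D coupling is necessary. Near full polarization, blocking can dominate by an arbitrarily large factor.

Section~\ref{sec:framework} defines the models and solves for their boundary. Section~\ref{sec:estimates} derives the estimates used in Sec.~\ref{sec:results} to prove (i)--(iv). Section~\ref{sec:discussion} compares the results with earlier work.

\section{Theoretical framework}
\label{sec:framework}

\subsection{Correlated occupations and the four models}

The species $A$ and $B$ have mass $M$ and chemical potentials $\mu_{A,B}=\mu\mp h$. We set $\hbar=1$, $\epsilon_k=k^2/2M$, $\xi_k=\epsilon_k-\mu$, and $E_k=(\xi_k^2+\Delta^2)^{1/2}$. The prescribed occupations are $n_\sigma(k)=f(\epsilon_k/\mu_\sigma)$, which requires $0\le h<\mu$. The grand potential of Ref.~\cite{Souza} in dimension $d$ is
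\begin{multline}
\Omega=\frac{\Delta^2}{g}+\int\!\frac{d^dk}{(2\pi)^d}
\bigl[\xi_k-|\xi_k|+\Phi^2(|\xi_k|-E_k)\\
-\mathcal B\,(h-E_k)_+\bigr],
\label{omega}
\end{multline}
where $z_+=\max(z,0)$. Models P and P+B use $\Phi^2=|1-2n_A||1-2n_B|$. Models B and P+B use $\mathcal B=(n_B-n_A)_+$. Otherwise these weights equal one.

We remove the cutoff and trade $g$ for the binding energy $\epsilon_B>0$ in 2D or the scattering length $a$ in 3D:
\begin{equation}
\frac1g=\int\!\frac{d^2k/(2\pi)^2}{2\epsilon_k+\epsilon_B},
\quad
\frac1g=-\frac{M}{4\pi a}+\int\!\frac{d^3k/(2\pi)^3}{2\epsilon_k}.
\end{equation}
Reference~\cite{Souza} has $2\pi a$ in place of $4\pi a$. Our comparisons with it are made at equal polarization and do not depend on this convention.

We call a profile $0\le f\le1$ \emph{admissible} if it is nonincreasing, is $O(x^{-2})$ at large $x$, is $C^2$ up to $x=1$ from each side, and has $n_+<1/2<n_-$, where $n_\pm=f(1\pm0)$. Its deviation from the Fermi step is
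\begin{equation}
\varphi(x)=|f(x)-\Theta(1-x)|,\qquad \varphi_m=\sup\varphi<\tfrac12 .
\end{equation}
The results involve four numbers:
\begin{align}
Z&=n_--n_+, & S&=-f'(1-0)-f'(1+0),\nonumber\\
w&=Z^2+(1-n_--n_+)^2, &
\Gamma&=\frac{\ln(1/Z)}{(1-Z)(1-\varphi_m)}.
\label{params}
\end{align}
We assume $Z<1$. Table~\ref{tab:profiles} lists the profiles of Ref.~\cite{Souza}. All are admissible except SM-strong in 2D, which rises slightly above the Fermi surface. That case is still covered by Sec.~\ref{sec:weak}, where monotonicity is not used.

\begin{table}[b]
\caption{The profiles of Ref.~\cite{Souza} and the constants of Eq.~\eqref{params}.}
\label{tab:profiles}
\begin{ruledtabular}
\begin{tabular}{lccccc}
profile & $n_-$ & $n_+$ & $\sqrt Z$ & $1/w$ & $\Gamma$\\ \hline
NM-moderate & 0.90 & 0.05 & 0.922 & 1.379 & 1.204\\
NM-strong & 0.86 & 0.06 & 0.894 & 1.547 & 1.297\\
SM-strong & 0.74 & 0.10 & 0.800 & 2.298 & 1.675
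\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Paired and normal branches}

We use the reduced variables $x=\epsilon_k/\mu$, $u=|x-1|$, $t=h/\mu$, $\delta=\Delta/\mu$, and $E=(u^2+\delta^2)^{1/2}$, and we write $\nu(x)=x^{d/2-1}$. Pressures are measured in units of $\rho\mu^2$ and densities in units of $\rho\mu$. Here $\rho\propto\mu^{d/2-1}$ is the density of states of one species. Integrals over $x$ run from $0$ to $\infty$.

\paragraph{Paired branch.} The balanced core has $h=0$, so the blocking term vanishes and $\Phi^2=1-U$. With the pairing weight $U=4\varphi(1-\varphi)$, and without it $U=0$. The pressure exceeds that of the balanced normal state by
\begin{equation}
Q(\lambda)=\max_\delta F,\qquad F=\delta^2[\lambda-I(\delta)-L(\delta)],
\label{Q}
\end{equation}
where
\begin{equation}
I=\int\Bigl[v_d-\frac{\nu}{E+u}\Bigr]dx,\qquad
L=\int\frac{\nu\,U}{E+u}\,dx.
\label{IL}
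\end{equation}
In 2D, $v_2=1/(2x+1)$ and $\lambda=\frac12\ln(\epsilon_B/\mu)$. In 3D, $v_3=1/(2\sqrt x)$ and $\lambda=\pi/(2a\sqrt{2M\mu})$.

Since $\delta^2/(E+u)=E-u$, the function $F$ is strictly concave in $\delta^2$. The gap equation therefore has a single solution $\delta(\lambda)>0$, which is the maximizer. Moreover, $Q$ is convex and $Q'=\delta(\lambda)^2$. A subscript $0$ marks ideal quantities. Because $\delta^2L$ is nonnegative and increases with $\delta$, we have $Q\le Q_0$ and $\delta(\lambda)\le\delta_0(\lambda)$.

\paragraph{Normal branch.} At $\Delta=0$ the pairing weight drops out. The pressure is $8/[d(d+2)]+\kappa(t)$, with
\begin{equation}
\kappa(t)=\int\nu\,\mathcal B\,(t-u)_+\,dx.
\label{kappa}
\end{equation}
When the blocking weight is present, it takes on $u<t$ the value
\begin{equation}
\mathcal B=1-\varphi\Bigl(\frac{x}{1+t}\Bigr)-\varphi\Bigl(\frac{x}{1-t}\Bigr).
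\label{Bweight}
\end{equation}
Differentiating the pressure with respect to $\mu$ and $h$ gives the total density and the polarization:
\begin{equation}
N=\frac4d+\Bigl(\frac d2+1\Bigr)\kappa-t\kappa',\qquad p=\frac{\kappa'}{N}.
\label{Np}
\end{equation}

\subsection{Fixed-density boundary}

The mixed state of Ref.~\cite{Souza} minimizes the energy over the density of the balanced core and the normal volume fraction. Stationarity in the first variable equates the values of $\mu$ in the two phases. Stationarity in the second equates their pressures. These are the usual coexistence conditions \cite{Bedaque,Lobo}. At $p_c$ the normal phase carries the global densities, so $p_c$ is given by Eq.~\eqref{Np} at a solution of
\begin{equation}
\kappa(t)=Q(\lambda).
\label{coex}
\end{equation}
Blocking enters only the left side and pairing only the right side.

By Eq.~\eqref{Q}, $Q\ge\kappa$ holds exactly when $\lambda\ge\kappa/\delta^2+I+L$ for some $\delta$. Hence
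\begin{equation}
\lambda(t)=\min_\delta\Bigl[\frac{\kappa(t)}{\delta^2}+I(\delta)+L(\delta)\Bigr].
\label{lambda}
\end{equation}
The Fermi energy of the total density obeys $(\epsilon_F/\mu)^{d/2}=dN/4$. The physical couplings in 2D and 3D are therefore
\begin{equation}
\eta\equiv\frac{\epsilon_B}{\epsilon_F}=\frac{2e^{2\lambda}}{N},\qquad
y\equiv\frac1{k_Fa}=\frac{2\lambda}{\pi}\Bigl(\frac{4}{3N}\Bigr)^{1/3}.
\label{coupling}
\end{equation}

Equations~\eqref{Np}, \eqref{lambda}, and \eqref{coupling} give the boundaries of all four models as curves parametrized by $t$. A \emph{coexistence point} is a point of such a curve with $0<t<1$, $N>0$, and $0<p\le1$. The bounds below hold at every coexistence point, so we need not assume that a coupling has only one. Different models are always compared at equal $\eta$ or $y$.

\subsection{Ideal reference}

\paragraph{Two dimensions.} Here $\kappa_0=t^2$, $N_0=2$, and
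\begin{equation}
p_0^2=t_0^2=Q_0=\eta+\tfrac14\eta^2,\qquad \delta_0^2=2\eta+\eta^2 .
\label{ideal2}
\end{equation}
This is the boundary of He and Zhuang \cite{He}. It reaches $p_0=1$ at $\eta=2(\sqrt2-1)$.

\paragraph{Three dimensions.} Here
\begin{equation}
\kappa_0=\tfrac4{15}\bigl[(1+t)^{5/2}+(1-t)^{5/2}-2\bigr],
\end{equation}
and the polarization is $\Pi(t)=\tanh(\frac32\operatorname{artanh}t)$. The function $z=\kappa_0''=\sqrt{1+t}+\sqrt{1-t}$ decreases from $2$ to $\sqrt2$. It follows that $zt^2/2\le\kappa_0\le t^2$ and
\begin{equation}
e_1\equiv\frac{t\kappa_0'}{\kappa_0}\le2,\quad
e_2\equiv\frac{t\kappa_0''}{\kappa_0'}=\frac{3z^2}{2(z^2+2)}\in[\tfrac34,1].
\end{equation}
Write $N_0=\frac43+\zeta\kappa_0$, with $\zeta=\frac52-e_1\ge\frac12$. Differentiation gives
\begin{gather}
\frac{d\ln\kappa_0'}{d\ln\kappa_0}=\frac{e_2}{e_1}\ge\frac38,\qquad
\frac{d\zeta}{d\ln\kappa_0}=e_1-1-e_2\le\frac14,\nonumber\\
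\frac{dN_0}{d\kappa_0}=\frac32-e_2\in[\tfrac12,\tfrac34].
\label{slopes}
\end{gather}
The balanced mean-field state at unitarity has $\mu=0.5906\,\epsilon_F$ and $\Delta=0.6864\,\epsilon_F$ \cite{Marini,Giorgini}. Thus
\begin{equation}
\delta_0(0)=1.162,\quad Q_0(0)=\tfrac8{15}(0.5906^{-3/2}-1)=0.642 .
\label{unitary}
\end{equation}

\section{Analytical estimates}
\label{sec:estimates}

\paragraph{Mean blocking weight.} For a model with the blocking weight, define $b(t)=\kappa(t)/\kappa_0(t)$. We claim that
\begin{equation}
b\ \text{is nondecreasing},\qquad Z\le b\le1 .
\label{bmono}
\end{equation}
In particular, $\kappa'\ge b\kappa_0'$.

Rescale $x$ by $1+t$ and by $1-t$ in the two terms of Eq.~\eqref{Bweight}. This gives $1-b=D_-+D_+$, where
\begin{equation}
D_\pm=\frac{\int_0^\infty\varphi(1\pm v)\,\nu(1\pm v)\,\tau_{\sigma_\pm}(v)\,dv}
{\int_0^\infty\nu(1\pm v)\,\tau_{\sigma_\pm}(v)\,dv}.
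\label{Dpm}
\end{equation}
Here $\tau_\sigma(v)=[\min(v,2\sigma-v)]_+$ and $\sigma_\pm=t/(1\mp t)$.

For $\sigma<\sigma'$, the ratio $\tau_\sigma/\tau_{\sigma'}$ is nonincreasing in $v$, and so is $\varphi(1\pm v)$. Two nonincreasing functions have nonnegative covariance under any probability measure (Chebyshev's inequality). Taking the measure proportional to $\nu\tau_{\sigma'}$ shows that $D_\pm$ is nonincreasing in $\sigma_\pm$, and hence in $t$. Finally, $b\to Z$ as $t\to0$. This proves Eq.~\eqref{bmono}.

\paragraph{Ideal gap and pressure.} In 2D, and in 3D for $\delta_0\le3/2$,
\begin{equation}
2Q_0\le\delta_0^2 .
\label{gaplow}
\end{equation}
In 3D we also have, at every coupling,
\begin{equation}
\delta_0^2\le2\sqrt2\,Q_0 .
\label{gapup}
\end{equation}
The 2D statement is Eq.~\eqref{ideal2}. In 3D, eliminating $\lambda$ with the gap equation gives
\begin{equation}
Q_0=\int_0^\infty G(u)K(u)\,du,\qquad K=\frac{\delta_0^4}{2E(E+u)^2},
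\end{equation}
with $G=\sqrt{1+u}+\sqrt{(1-u)_+}$ and $\int_0^\infty K\,du=\delta_0^2/4$. Equation~\eqref{gapup} follows from $G\ge\sqrt2$.

Next, $G\le2$ for $u\le1$, and $G-2\le(u-3)/4$ for $u\ge1$. The product $u^3K$ increases to $\delta_0^4/8$. Splitting the integral at $u=3$ gives
\begin{equation}
Q_0-\tfrac12\delta_0^2\le-\tfrac16K(1)+\tfrac1{192}\delta_0^4 .
\end{equation}
For $\delta_0\le3/2$ one has $K(1)>\delta_0^4/32$, which proves Eq.~\eqref{gaplow}.

\paragraph{Pairing loss.} The function $L$ decreases with $\delta$, and $\delta(\lambda)\le\delta_0(\lambda)$. Equation~\eqref{Q} then gives $Q(\lambda)\le Q_0(\lambda-\bar L)$, where $\bar L=L(\delta_0(\lambda))$. By Eq.~\eqref{gaplow}, $d\ln Q_0/d\lambda\ge2$. Therefore
\begin{equation}
Q(\lambda)\le e^{-2\bar L}\,Q_0(\lambda)
\label{loss}
\end{equation}
in 2D, and in 3D for $\lambda\le0$.

\paragraph{Shift of the chemical potential in 3D.} At equal density, different models have different $\mu$, and so different $\lambda$. Consider two points with the same $y\le0$ and with $N_1\le N_2$. Equation~\eqref{coupling} gives $\lambda_1=s\lambda_2\ge\lambda_2$, where $s=(N_1/N_2)^{1/3}$. By convexity, $Q(\lambda_1)\le Q(\lambda_2)+(1-s)Q(0)$, and $Q(0)<2/3$ by Eq.~\eqref{unitary}. If $N_1\ge4/3$, then $1-s\le(N_2-N_1)/4$, so
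\begin{equation}
0\le Q(\lambda_1)-Q(\lambda_2)\le\tfrac16(N_2-N_1).
\label{shift}
\end{equation}
This holds with or without the pairing weight. The left inequality does not need $N_1\ge4/3$.

\paragraph{Comparison of the two kernels.} For all $\delta>0$ and $0<t<1$,
\begin{equation}
1-b(t)\le\frac{A(t)\,R(\delta/\sigma_-)}{4(1-\varphi_m)}\,L(\delta),
\label{kernel}
\end{equation}
where
\begin{align}
A(t)&=(1+t)^{d/2-1}t^2/\kappa_0(t)\ge1,\nonumber\\
R(c)&=(2-\sqrt2)\sqrt{1+c^2}+\tfrac12 .
\end{align}
Thus any depletion that weakens blocking must also cost pairing energy.

We first show that every nonincreasing $\psi\ge0$ satisfies
\begin{equation}
\frac1{\sigma^2}\int_0^\infty\psi\,\tau_\sigma\,dv\le
R(\delta/\sigma)\int_0^\infty\frac{\psi\,dv}{\sqrt{v^2+\delta^2}+v}.
\label{layer}
\end{equation}
Such a $\psi$ is a positive superposition of steps $\Theta(s\sigma-v)$, so it suffices to treat one step. The left side is constant for $s\ge2$, so we may take $s\le2$. It then equals $T=s^2/2$ for $s\le1$ and $T=1-(2-s)^2/2$ otherwise. In both cases $T\le1$ and $T/s\le2-\sqrt2$.

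The kernel on the right is convex in $v$. Its value at the midpoint therefore bounds the integral below by $s/(\sqrt{1+c^2}+s/2)$, with $c=\delta/\sigma$. Dividing $T$ by this bound proves Eq.~\eqref{layer}.

For $D_-$, apply Eq.~\eqref{layer} to $\psi=\nu(1-v)\varphi(1-v)$, extended by zero for $v>1$. The denominator in Eq.~\eqref{Dpm} equals $\sigma_-^2/A$. For $D_+$, Chebyshev's inequality shows that dropping the nondecreasing weight $\nu(1+v)$ can only raise the mean. Apply Eq.~\eqref{layer} to $\psi=\varphi(1+v)$, and use $\sigma_+>\sigma_-$ and $\nu(1+v)\ge1$. The sum of the two bounds is
\begin{equation}
1-b\le A\,R(\delta/\sigma_-)\int\frac{\nu\varphi}{E+u}\,dx .
\end{equation}
Equation~\eqref{kernel} follows because $U\ge4(1-\varphi_m)\varphi$.

\section{Results}
\label{sec:results}

\subsection{Weak-coupling laws}
\label{sec:weak}

Let $\delta_{\rm BCS}=\sqrt{2\eta}$ in 2D and $\delta_{\rm BCS}=8e^{-2}e^{\pi y/2}$ in 3D. As $\delta_{\rm BCS}\to0$,
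\begin{equation}
p_{P+B}=d\sqrt{\frac{Zw}{2}}
\Bigl(\frac{e^{-J}\delta_{\rm BCS}}{2}\Bigr)^{1/w}
\bigl[1+O(\delta_{\rm BCS}^{1/w})\bigr],
\label{weak}
\end{equation}
where
\begin{equation}
J=\int\frac{\nu U-U_\pm\Theta(1-u)}{2u}\,dx
\end{equation}
and $U_\pm=U(1\pm0)$ is used for $x\gtrless1$. Model P follows by omitting the explicit factor $\sqrt Z$. Model B follows by setting $w=1$ and $J=0$.

The blocking correction can be carried one order further. Let $(p_r,p)$ denote either $(p_0,p_B)$ or $(p_P,p_{P+B})$, so that $r$ labels the reference model without the blocking weight. Then
\begin{equation}
\frac{p}{p_r}=\sqrt Z+\frac{2S}{dZ}\,p_r+O(p_r^2\ln p_r).
\label{ratio}
\end{equation}

\paragraph{Derivation.} The standard BCS expansion is
\begin{equation}
\lambda-I=\ln(\delta_*/\delta)+\tfrac12+O(\delta^2\ln\delta),
\end{equation}
with $\delta_*=\sqrt2e^\lambda$ in 2D and $\delta_*=8e^{\lambda-2}$ in 3D. To expand $L$, separate $U_\pm\Theta(1-u)$ from $\nu U$ and use
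\begin{equation}
\int_0^1\frac{du}{E+u}=\frac12\Bigl[\ln\frac2\delta+\frac12\Bigr]+O(\delta^2).
\end{equation}
The remaining numerator is $O(u)$ near $u=0$, so replacing $E+u$ by $2u$ in its integral costs $O(\delta)$. Since $(U_-+U_+)/2=1-w$, we obtain
\begin{equation}
\frac{F}{\delta^2}=w\Bigl[\ln\frac{\delta_w}{\delta}+\frac12\Bigr]+O(\delta),
\quad
\delta_w=2\Bigl(\frac{e^{-J}\delta_*}{2}\Bigr)^{1/w}.
\end{equation}
The maximum near $\delta_w$ is global by concavity. Thus $Q=\frac12w\delta_w^2[1+O(\delta_w)]$.

At a coexistence point, $0<p\le1$ and Eq.~\eqref{Np} confine $N$ to a bounded interval with $N\ge2/d$. Weak coupling therefore implies $\lambda\to-\infty$. It also implies $t\to0$, because $\kappa\ge(1-2\varphi_m)\kappa_0$. Substituting $x=1+ts$ in Eq.~\eqref{kappa} and expanding gives
\begin{equation}
\kappa=Zt^2+St^3+O(t^4),\quad \kappa'=2Zt+3St^2+O(t^3).
\end{equation}
Together with $N=4/d+O(t^2)$, this yields
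\begin{equation}
p=\frac d2\sqrt{ZQ}\,\Bigl[1+\frac{St}{Z}+O(t^2)\Bigr].
\label{pweak}
\end{equation}
Replacing $\mu$ by $\epsilon_F$ changes $\lambda$ by $O(t^2\ln t)$. It changes $\ln Q$ by the same order, since $d\ln Q/d\lambda=\delta^2/Q$ is bounded. This proves Eq.~\eqref{weak}. Dividing Eq.~\eqref{pweak} by its counterpart without the blocking weight, and using $t=2p_r/(d\sqrt Z)+O(p_r^2)$, proves Eq.~\eqref{ratio}.

\paragraph{Feedback from the gap.} Now let the occupation of the paired phase depend on $\delta$, subject only to
\begin{equation}
0\le f(x;\delta)\le1,\qquad |f(x;\delta)-f(x)|\le C\,\delta/E
\label{feedback}
\end{equation}
for some constant $C$. The paired branch is again the maximum of $F$. This class allows a complete rearrangement within a few gaps of the Fermi surface. It includes BCS smearing and an $O(\Delta^2)$ change of the tail.

The change in $L$ is at most $4C\int\nu\delta E^{-2}dx$, which is below a constant $C'$ for $\delta\le1$. At weak coupling only such $\delta$ matter, because $F$ is still bounded by its ideal value. The modified pressure therefore obeys
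\begin{equation}
Q(\lambda-C')\le\widetilde Q(\lambda)\le Q(\lambda+C').
\end{equation}
These bounds and the convexity of $\widetilde Q$ keep its logarithmic slope bounded. The normal branch has $\delta=0$ and is unchanged, so Eq.~\eqref{pweak} still applies.

Hence $p_P/p_0^{1/w}$ stays between two positive constants, and both blocking ratios still tend to $\sqrt Z$. No feedback in the class~\eqref{feedback} can remove the dominance of pairing at weak coupling.

\subsection{Blocking at finite coupling}

Let $t_r$ be the coexistence field of the reference model. For every admissible profile,
\begin{equation}
\frac{p}{p_r}\ge b(t_r)^{\alpha_d}\ge Z^{\alpha_d},
\qquad \alpha_2=\tfrac12,\quad\alpha_3=\tfrac34 .
\label{block}
\end{equation}
In 3D this holds for both pairs of models when $y\le0$. In 2D it holds for $(p_0,p_B)$ whenever $p_0<1$, and for $(p_P,p_{P+B})$ when $\eta\le\sqrt3-1$. Equation~\eqref{ratio} shows that the 2D constant $\sqrt Z$ cannot be improved.

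\paragraph{Two dimensions.} Put $s=N/2=1+\kappa-t\kappa'/2$. Equation~\eqref{bmono} gives $t\kappa'\ge2\kappa$, so $s\le1$ and $p\ge bt$.

Regard $Q$ as a function of $\epsilon_B/\mu$. Then $p_r^2=t_r^2=Q(\eta)$ and $\kappa=Q(s\eta)$. Since $\delta\le\delta_0$, the slope of $Q$ between these arguments is at most $1+\eta/2$. The identity $spt=1+\kappa-s$ gives
\begin{equation}
s(pt-p_r^2)\ge(1-s)\bigl[1+Q(\eta)-\eta-\tfrac12\eta^2\bigr].
\end{equation}
For the ideal reference, the bracket equals $1-\eta^2/4>0$. For model P, it is nonnegative when $\eta\le\sqrt3-1$.

Thus $pt\ge p_r^2$, and $p^2\ge b(t)\,pt\ge b(t)p_r^2$. If $p\ge p_r$ there is nothing to prove. Otherwise $t>t_r$, and so $b(t)\ge b(t_r)$.

\paragraph{Three dimensions.} Equation~\eqref{bmono} gives
\begin{equation}
N\le\tfrac43+\zeta(t)\kappa\le N_0(t).
\label{Nbound}
\end{equation}
Suppose $t<t_r$. Then $N<N_r$, so Eq.~\eqref{shift} gives $\kappa\ge\kappa_r$. This contradicts $\kappa\le\kappa_0(t)<\kappa_r$. Hence $t\ge t_r$.

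Put $\chi=\kappa/\kappa_r$, so that $\kappa_0(t)/\kappa_0(t_r)=\chi/b$. By Eq.~\eqref{slopes},
\begin{equation}
\kappa'\ge b\kappa_0'(t)\ge b^{5/8}\chi^{3/8}\kappa_r' .
\end{equation}
If $N\le N_r$, then $\chi\ge1$ and $p/p_r\ge b^{5/8}$, which suffices.

If $N>N_r$, then $\chi\le1$. Equations~\eqref{Nbound} and \eqref{slopes} give
\begin{equation}
N-N_r\le\kappa[\zeta(t)-\zeta(t_r)]\le\tfrac14\kappa\ln(1/b).
\end{equation}
Equation~\eqref{shift} now yields $\ln(1/\chi)\le\frac1{24}\ln(1/b)$. Since $\kappa_r<2/3$, we also have $\kappa/N_r\le\kappa_r/(\frac43+\frac12\kappa_r)\le\frac25$. Therefore $\ln(N/N_r)\le\frac1{10}\ln(1/b)$. Adding the three contributions,
\begin{equation}
\ln\frac{p_r}{p}\le\Bigl(\frac58+\frac1{64}+\frac1{10}\Bigr)\ln\frac1b
\le\frac34\ln\frac1b .
\end{equation}
Finally, $b(t)\ge b(t_r)$, which completes the proof.

\subsection{The pairing--blocking hierarchy}

For every admissible profile,
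\begin{equation}
\boxed{\;\ln\frac{p_0}{p_B}\le\theta_d\,\Gamma\,\ln\frac{p_0}{p_P}\;}
\label{main}
\end{equation}
with $\theta_2=0.3$ for $p_0<1$, and $\theta_3=0.57$ for $p_0\le1/2$.

Pairing thus dominates, $p_P<p_B$, whenever $\theta_d\Gamma<1$. In 2D, $\varphi_m<1/2$ shows that $Z\ge1/3$ suffices. In 3D, $\varphi_m\le1-Z$ shows that $Z\ge0.7$ suffices. All three profiles of Table~\ref{tab:profiles} have $\theta_3\Gamma<1$.

\paragraph{Reduction due to pairing.} Let $(t_P,\lambda_P)$ be the coexistence point of model P. Set $\bar\delta=\delta_0(\lambda_P)$ and $\bar L=L(\bar\delta)>0$. In 2D this model has $\mu=\epsilon_F$, so Eq.~\eqref{loss} gives
\begin{equation}
\ln(p_0/p_P)\ge\bar L .
\label{P2}
\end{equation}

In 3D with $y\le0$, we must have $t_P\le t_0$. Otherwise Eq.~\eqref{shift} and $Q\le Q_0$ would give $\kappa_0(t_P)\le\kappa_0(t_0)$, a contradiction. Put $\chi=\kappa_0(t_P)/\kappa_0(t_0)$. Equations~\eqref{shift} and \eqref{slopes} give
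\begin{equation}
\frac{Q_0(\lambda_P)}{\kappa_0(t_0)}\le1+\frac{1-\chi}{8}\le\chi^{-1/8}.
\label{Q0P}
\end{equation}
With Eq.~\eqref{loss}, this implies $\chi^{9/8}\le e^{-2\bar L}$. Since $e_1\le2$, we have $(t_P/t_0)^2\le\chi$. Therefore
\begin{equation}
p_P\le\Pi\bigl(e^{-8\bar L/9}t_0\bigr)\qquad(y\le0).
\label{P3}
\end{equation}

With $t=\tanh\beta$, the slope $d\ln\Pi/d\ln t$ equals $\frac32\sinh2\beta/\sinh3\beta$. It decreases with $t$. At $\Pi=1/2$, where $t=0.3507$, it exceeds $0.899$. Hence
\begin{equation}
\ln(p_0/p_P)\ge0.799\,\bar L\qquad(p_0\le\tfrac12).
\label{P3b}
\end{equation}

\paragraph{Reduction due to blocking.} Apply Eq.~\eqref{kernel} at $t=t_0$ and $\delta=\bar\delta$, and let $c=\bar\delta(1+t_0)/t_0$.

In 2D, $A=1$. Equation~\eqref{ideal2} gives $\bar\delta^2\le2.35\,t_0^2$, so $c^2\le9.4$ and $R\le2.39$.

In 3D, $t_0<0.351$ gives $A\le2\sqrt{1+t_0}/z\le1.182$. Equations~\eqref{gapup} and \eqref{Q0P} give $\bar\delta^2\le\frac98\,2\sqrt2\,t_0^2$, so $c^2\le5.81$ and $R\le2.029$.

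In both cases $AR\le2.4$. Convexity of $\ln(1/b)$ on $[Z,1]$ then gives
\begin{equation}
\ln\frac1{b(t_0)}\le\frac{\ln(1/Z)}{1-Z}\,[1-b(t_0)]\le0.6\,\Gamma\bar L .
\end{equation}
By Eq.~\eqref{block}, $\ln(p_0/p_B)\le0.6\,\alpha_d\Gamma\bar L$. Combining this with Eq.~\eqref{P2} or Eq.~\eqref{P3b} proves Eq.~\eqref{main}.

\paragraph{The NM-strong profile up to unitarity.} Equations~\eqref{block} and \eqref{P3} hold for all $y\le0$. They establish $p_P<p_B$ on the rest of that range for the profile used in the phase diagrams of Ref.~\cite{Souza}. In 3D it is
\begin{equation}
f=\begin{cases}
0.95-0.09\,x^{0.9},&x<1,\\
0.02927\,x^{-2}+0.03073\,x^{-4},&x>1.
\end{cases}
\end{equation}
Equation~\eqref{unitary} gives $\bar\delta<1.17$ and $t_0<0.81$.

On $(0,1)$, $U$ is concave, so $U\ge0.19+0.29x$. On $(1,4)$, $U\ge3.76f$. Multiplied by $\sqrt x$, these lower bounds have integrals above $0.2426$ and $0.1548$. Their mean values of $u$ are below $0.346$ and $0.858$. Jensen's inequality for the convex kernel $1/(E+u)$ gives $\bar L>0.154+0.067$. Thus $p_P/p_0\le\Pi(0.823\,t_0)/\Pi(t_0)$, and this bound increases with $t_0$.

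For blocking, drop the weight $\nu$ in $D_+$ as before and use $f\le0.06/x^2$. This gives
\begin{equation}
D_+\le0.06\Bigl(\frac{1-t}{t}\Bigr)^2\ln\frac1{1-t^2}.
\end{equation}
Together with $D_-\le0.14$, it shows that $b(0.35)>0.832$. At $t=0.6$, the mean of $1-v$ in $D_-$ is $0.644$. Concavity of $\varphi$ then gives $D_-<0.112$, so $b(0.6)>0.876$. Consequently
\begin{align}
p_P/p_0&<0.87<p_B/p_0&&(0.35\le t_0\le0.6),\nonumber\\
p_P/p_0&<0.90<p_B/p_0&&(0.6\le t_0\le0.81).
\end{align}
Equation~\eqref{main} covers $t_0\le0.35$.

\subsection{Reversal in three dimensions}

Take an admissible profile with $f(0)<1$ and replace $\varphi$ by $\varepsilon\varphi$. This preserves admissibility, the $k^{-4}$ tail, and any particle-number normalization. For every sufficiently small $\varepsilon$, there are couplings $0<y<0.16$ with coexistence points satisfying
\begin{equation}
p_0-p_B\ge c_1\varepsilon,\qquad |p_0-p_P|\le c_2\varepsilon^{3/2},
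\label{reversal}
\end{equation}
where $c_1,c_2>0$ do not depend on $\varepsilon$. The blocking shift exceeds the pairing shift by a factor of order at least $\varepsilon^{-1/2}$.

\paragraph{The ideal curve near $t=1$.} Since $\kappa_0(1)=0.975$, Eq.~\eqref{unitary} and the convexity of $Q_0$ give $0<\lambda<0.25$ there. Hence $0<y<0.16$. Equation~\eqref{gapup} gives $\lambda\delta_0^2<1$, so
\begin{equation}
\frac{d\ln y}{d\kappa_0}=\frac1{\lambda\delta_0^2}
-\frac1{3N_0}\frac{dN_0}{d\kappa_0}>1-\frac3{16}.
\end{equation}
The slope of the ideal curve $y(t)$ is therefore bounded below by a positive constant near $t=1$.

\paragraph{The minority density in model B.} The normal pressure is that of the free gas minus a positive constant times $\varepsilon(H_A+H_B)$, where
\begin{equation}
H_\sigma=\int_{\mu_A}^{\mu_B}\!\sqrt\omega\,
\varphi\Bigl(\frac{\omega}{\mu_\sigma}\Bigr)\min(\omega-\mu_A,\mu_B-\omega)\,d\omega .
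\end{equation}
Write $H_A=\mu_A^{5/2}Y(\mu_B/\mu_A)$. The tail condition gives $Y(r)=O(r^{1/2})$ and $Y'(r)=O(r^{-1/2})$. Thus $H_A$ and its first derivatives vanish as $\mu_A\to0$.

The first derivatives of $H_B$ stay bounded, and
\begin{equation}
-\frac{\partial H_B}{\partial\mu_A}\to\int_0^\mu\sqrt\omega\,\varphi(\omega/2\mu)\,d\omega>0 .
\end{equation}
The minority density is the $\mu_A$ derivative of the pressure. It follows that $1-p_B\ge2c_1\varepsilon$ for all $t$ near $1$, with some $c_1>0$.

\paragraph{Comparison at equal coupling.} The same derivative bounds show that the curve $y(t)$ of model B differs from the ideal one by $O(\varepsilon)$, uniformly near $t=1$. This also holds for model P, because Eq.~\eqref{lambda} confines its shift of $\lambda$ to $[0,L(\delta_0)]$ and $L(\delta_0)=O(\varepsilon)$.

Choose the coupling at which $t_0=1-C\varepsilon$, with $C$ large and fixed. By the intermediate value theorem, models P and B have coexistence points at this coupling with $0<1-t=O(\varepsilon)$. Since $1-\Pi(t)=O((1-t)^{3/2})$, both $1-p_0$ and $1-p_P$ are $O(\varepsilon^{3/2})$. This proves Eq.~\eqref{reversal}.

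In 2D the free minority density vanishes linearly in $1-t$. The mechanism is then absent, in agreement with Eq.~\eqref{main}.

\section{Discussion}
\label{sec:discussion}

Equation~\eqref{ratio} predicts each boundary with the blocking weight from its partner without it, with no adjustable parameter. For NM-strong, $S=0.089$ in 2D and $S=0.262$ in 3D. Table~\ref{tab:compare} compares its first two terms with the values reported in Ref.~\cite{Souza}.

\begin{table}[h]
\caption{Critical polarizations for NM-strong. The reference values $p_r$ and the last column are quoted from Ref.~\cite{Souza}.}
\label{tab:compare}
\begin{ruledtabular}
\begin{tabular}{clccc}
$d$ & model & $p_r$ & Eq.~\eqref{ratio} & Ref.~\cite{Souza}\\ \hline
2 & B & 0.540 & 0.515 & 0.514\\
2 & P+B & 0.281 & 0.260 & 0.259\\
3 & B & 0.0883 & 0.0807 & 0.0845\\
3 & P+B & 0.0265 & 0.0239 & 0.0264
\end{tabular}
\end{ruledtabular}
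\end{table}

The 2D values agree closely. In 3D, Ref.~\cite{Souza} found the P and P+B boundaries indistinguishable, whereas their exact ratio tends to $0.894$ at weak coupling. Both 3D differences in the table are smaller than the density-inversion tolerance of $5\times10^{-3}$ quoted for the standard calculation there. This may account for them, although we have not repeated that calculation.

That correlations renormalize the BCS exponent is known from dressed-propagator theories, where the coupling is multiplied by $Z^2M^*/M$ \cite{Baldo,Lombardo,Bozek}. Equation~\eqref{weak} shows how closely the weight $\Phi^2$ reproduces this effect. Its coefficient $w$ equals $Z^2$ when $n_-+n_+=1$, and otherwise differs only at second order in the depletion. The factor $\sqrt Z$ has a different status. The spin susceptibility of a Fermi liquid contains no explicit factor $Z$, so this factor belongs to the blocking prescription. The same is true of the reversal, which arises because model B retains minority particles as $\mu_A\to0$.

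All our results concern the zero-temperature functional~\eqref{omega}. They do not include induced interactions, interface energy, or the modulated states studied in Ref.~\cite{Pirolo}. The feedback result allows the occupation to respond to $\Delta$, but keeps the shape of the normal-state profile fixed as $h$ varies. Equation~\eqref{main} limits how far blocking can lower $p_c$, and we do not claim that its constants are optimal. For a general 3D profile between $p_0=1/2$ and unitarity, we have the separate bounds~\eqref{block} and \eqref{P3}, but no profile-independent ordering.

\section{Conclusions}

The fixed-density boundaries of the ideal, P, B, and P+B models have an exact parametric form, in which the two sectors enter opposite sides of one pressure balance. At weak coupling, pairing changes the exponent of $p_c$ and blocking contributes the finite factor $\sqrt Z$. This remains true when the occupation reacts to the gap.

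At finite coupling, Eq.~\eqref{main} proves the dominance of pairing for every monotone profile with a sufficiently large jump. In 2D this covers the whole partially polarized boundary. In 3D the same hierarchy holds at weak and intermediate coupling, but for weak correlations it reverses near full polarization.

\end{document}
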